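\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\intt{\operatorname{int}}
\newcommand\cl{\operatorname{cl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{question}{Question}

\numberwithin{equation}{section}

\title{Every densely $k$-separable Hausdorff space is separable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A space is densely $k$-separable if each of its dense subspaces has a dense $\sigma$-compact subset. Dow and Juh\'asz proved that all dense subspaces of a compact space with this property are separable. We remove the assumption of compactness and extend the result to all infinite cardinals: $\delta_k(X)=\delta(X)$ for every Hausdorff space $X$. This answers their question, and shows that $\delta_k(X)$ is the $\pi$-weight of $X$ whenever $X$ is compact. The same argument proves that every Hausdorff space with $\sigma$-compact tightness is countably tight, which solves a 1993 problem of Arhangel'ski\u{\i} and Stavrova.
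\end{abstract}

\maketitle

\section{Introduction}

In \cite{DowJuh}, Dow and Juh\'asz called a space \emph{densely $k$-separable} if each of its dense subspaces has a dense $\sigma$-compact subset. Answering a question of van Mill, they proved that a compact Hausdorff space has this property exactly when its $\pi$-weight is countable. By a theorem of Juh\'asz and Shelah \cite{JuhSh}, it is equivalent to say that all of its dense subspaces are separable. The property was modelled on the $\sigma$-compact tightness of Arhangel'ski\u{\i} and Stavrova \cite{ArhStav}, which requires every point in the closure of a set to be in the closure of a $\sigma$-compact subset of that set. For compact spaces this was shown in \cite{ArhStav} to be the same as countable tightness, and the general case was left as a problem. Dow and Moore \cite{DowMoore} made partial progress on it. Juh\'asz and van Mill \cite[Lemma 2.1]{JuhvM} obtained a positive answer for spaces whose closures are also determined by hereditarily Lindel\"of subsets. In this paper we show, in ZFC, that the Hausdorff axiom alone suffices, both for density and for tightness.

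All spaces are Hausdorff unless we say otherwise; regularity is not assumed. The density, tightness and $\pi$-weight of $X$ are denoted by $d(X)$, $t(X)$ and $\pi(X)$, with finite values rounded up to $\aleph_0$, and $\delta(X)$ is the supremum of $d(Y)$ over the dense subspaces $Y$ of $X$. A set is \emph{$\kappa$-compact} if it is a union of at most $\kappa$ compact sets. It is a $G_\kappa$ if it is an intersection of at most $\kappa$ open sets.

\begin{definition}[\cite{ArhStav,DowJuh}]
Let $X$ be a space.
\begin{enumerate}
\item $d_k(X)$ is the least infinite $\kappa$ such that $X$ has a dense $\kappa$-compact subset.
\item $\delta_k(X)$ is the supremum of $d_k(Y)$ over the dense subspaces $Y$ of $X$.
\item $t_k^*(X)$ is the least infinite $\kappa$ such that, whenever $A\subset X$ and $x\in\overline A$, there is a $\kappa$-compact $S\subset A$ with $x\in\overline S$.
\end{enumerate}
\end{definition}

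Since points are compact, $d_k(X)\leq d(X)$, $\delta_k(X)\leq\delta(X)$ and $t_k^*(X)\leq t(X)$. The first inequality is strict for every non-separable compact space. The other two are the subject of the following questions.

\begin{question}[Dow and Juh\'asz \cite{DowJuh}]\label{qdelta}
Can $\delta_k(X)<\delta(X)$ hold for a regular space $X$?
\end{question}

\begin{question}[Arhangel'ski\u{\i} and Stavrova \cite{ArhStav}]\label{qtight}
Does $t_k^*(X)=\aleph_0$ imply $t(X)=\aleph_0$?
\end{question}

We answer Question \ref{qdelta} negatively and Question \ref{qtight} positively by proving that
\[
\delta_k(X)=\delta(X)\qquad\text{and}\qquad t_k^*(X)=t(X)
\]
for every Hausdorff space $X$. In fact every space $X$ has a dense subspace $Y$ with $d_k(Y)=d(X)$, even if $d(X)$ is singular. All of this follows from one statement about closures, Theorem \ref{main}. For compact $X$ we also obtain a dense subspace $Y$ with $d_k(Y)=\pi(X)$, so that $\delta_k(X)=\pi(X)$. The main theorem of \cite{DowJuh} is the countable case of this last equality. To pass from density to $\pi$-weight, and only for that purpose, we use the theorem of Juh\'asz and Shelah in the following form.

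\begin{proposition}[\cite{JuhSh}]\label{JS}
Every compact space $X$ has a dense subspace whose density is $\pi(X)$.
\end{proposition}

Three examples indicate the limits of these results. First, $\delta_k(X)=\pi(X)$ fails without compactness, as a countable dense subspace of $2^{\mathfrak c}$ shows. Second, $\sigma$-compact sets cannot be replaced by Lindel\"of sets in the theorem on density, because there is a non-separable hereditarily Lindel\"of regular space \cite{Moore}. Third, the Hausdorff axiom cannot be weakened to $T_1$. To see this, take as the proper closed subsets of $X=\omega_1+1$ the sets $\alpha\cup F$, where $\alpha<\omega_1$ is zero or a limit ordinal and $F\subset X$ is finite. This $T_1$ space has no infinite strictly decreasing sequence of closed sets, so all of its subspaces are compact. However, it is not separable, and the point $\omega_1$ is in the closure of the set of countable ordinals but not in the closure of any countable set of them.

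As in \cite{JuhvM} and \cite{DowJuh}, we begin by passing to a left-separated subspace, whose compact subsets are scattered by a theorem of Gerlits and Juh\'asz \cite{GerJuh}. The plan of then making the compact subsets small by turning points into relative $G_\kappa$'s comes from \cite[Lemma 2.8]{DowJuh}; left-separation and $G_\delta$ sets were combined earlier in \cite{DowMoore}. In \cite{DowJuh} the required $G_\delta$ sets come from a partition of the compact space. We obtain ours by applying the hypothesis repeatedly, and separating each point that we choose from a $\kappa$-compact set supplied by the previous application. Section 2 contains the preliminary reductions. Section 3 contains this construction and the main theorem.

\section{Elementary properties of compact subspaces}

A space is \emph{left-separated} if it has a well-ordering in which no point is in the closure of the set of its predecessors. This property is hereditary. Every space has a dense left-separated subspace, obtained by choosing points outside the closure of the earlier choices for as long as possible. For $A\subset X$ we write
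\[
\cl_{\aleph_0}(A)=\bigcup\{\overline C: C\subset A,\ |C|\leq\aleph_0\}.
\]

The first lemma is known. Part (2) is contained in \cite{GerJuh}; for part (1), and for stronger results going back to Tka\v{c}enko, see \cite{GJS}. We include a short proof.

\begin{lemma}\label{left}
In a left-separated space,
\begin{enumerate}
\item every countably compact subspace is compact,
\item every compact subspace is scattered and countably tight.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a left-separating well-ordering and let $K$ be a countably compact subspace. There is no decreasing sequence $\langle F_n:n\in\omega\rangle$ of non-empty closed subsets of $K$ with $\min F_n\notin F_{n+1}$ for all $n$. Indeed, the points $\min F_n$ would be strictly increasing, and a cluster point of this sequence in $K$ would belong to every $F_n$. It would therefore lie above every $\min F_n$, and so be in the closure of its predecessors.

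If an open cover of $K$ had no finite subcover, we would get such a sequence by setting $F_0=K$ and $F_{n+1}=F_n\setminus U_n$, where $U_n$ is a member of the cover containing $\min F_n$. This proves (1).

Now let $K$ be compact. If $K$ is not scattered, it has a non-empty closed subspace $F_0$ without isolated points. As $F_0$ is regular, each non-empty regular closed subset $F_n$ of $F_0$ contains another one, $F_{n+1}$, that omits $\min F_n$. This again gives a forbidden sequence. Finally, if $A\subset K$, then $\cl_{\aleph_0}(A)$ is a countably compact subset of $K$. By (1) it is compact, hence closed, and so it equals $\overline A$.
\end{proof}

As a consequence, a left-separated space can be made countably tight without changing its compact subspaces.

\begin{proposition}\label{refine}
Let $X$ be left-separated. There is a finer topology on $X$ that is Hausdorff, left-separated and countably tight, and in which every countably compact subspace of the original space is compact.
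\end{proposition}

\begin{proof}
The operator $\cl_{\aleph_0}$ satisfies the Kuratowski closure axioms. The topology it defines is finer than the original one, and so is Hausdorff and left-separated. Countable sets have the same closure in both topologies, so the new topology is countably tight. If $K$ is countably compact in the original topology, then by Lemma \ref{left} it is compact and $\cl_{\aleph_0}(A)=\overline A$ for all $A\subset K$. Thus the two topologies agree on $K$.
\end{proof}

An infinite set $L$ \emph{converges} to a point $x$ if $|L\setminus U|<|L|$ for every neighborhood $U$ of $x$. In that case every subset of $L$ of cardinality $|L|$ also converges to $x$, and has $x$ in its closure. The next fact is standard.

\begin{lemma}\label{converge}
Let $K$ be a compact scattered space and let $\rho$ be an infinite cardinal.
\begin{enumerate}
\item If $|K|>\rho$, then some subset of $K$ of cardinality $\rho^+$ converges to a point of $K$.
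\item If every point of $K$ is a $G_\rho$ in $K$, then $|K|\leq\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take $A\subset K$ with $|A|=\rho^+$. The set $F$ of complete accumulation points of $A$ is closed and non-empty. Choose an isolated point $x$ of $F$ and a closed neighborhood $N$ of $x$ with $N\cap F=\{x\}$. Then $L=A\cap N$ has cardinality $\rho^+$. If $U$ is an open neighborhood of $x$, the compact set $N\setminus U$ misses $F$, and therefore $|L\setminus U|\leq\rho$. So $L$ converges to $x$. It follows that any $G_\rho$ containing $x$ contains all but at most $\rho$ points of $L$, and this gives (2).
\end{proof}

For a space $X$ put
\[
\nu(X)=\aleph_0+\sup\{|K|:K\subset X\text{ is compact}\}.
\]
Clearly $\nu(Y)\leq\nu(X)$ when $Y\subset X$. We call a non-empty space $P$ \emph{$k$-uniform} if $\nu(D)=\nu(P)$ for every $D\subset P$ that is somewhere dense in $P$, that is, whose closure in $P$ has non-empty interior in $P$. The following reduction takes the place of the reduction to uniform $\pi$-weight in \cite[Proposition 2.6]{DowJuh}.

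\begin{proposition}\label{uniform}
Every space $X$ has a dense subspace that is a topological sum of $k$-uniform spaces.
\end{proposition}

\begin{proof}
Given a non-empty open $U\subset X$, choose $A\subset U$ with $\nu(A)$ least among the subsets of $U$ that are somewhere dense in $X$. The open set $V=U\cap\intt_X(\overline A)$ is non-empty and $P=A\cap V$ is dense in $V$. If $D\subset P$ is somewhere dense in $P$, then it is somewhere dense in $X$, and so
\[
\nu(A)\leq\nu(D)\leq\nu(P)\leq\nu(A).
\]
Thus $P$ is $k$-uniform.

Now let $\{V_j:j\in J\}$ be a maximal disjoint family of non-empty open sets such that each $V_j$ has a dense $k$-uniform subspace $P_j$. By the previous paragraph $\bigcup_{j\in J}P_j$ is dense in $X$. The sets $V_j$ show that each $P_j$ is relatively open in this union.
\end{proof}

\begin{lemma}\label{limits}
Let $P$ be left-separated and $k$-uniform, let $\aleph_0\leq\rho<\nu(P)$, and let $H\subset P$ have cardinality at most $\rho$. Then the points of $P\setminus H$ to which some subset of $P$ of cardinality $\rho^+$ converges form a dense subset of $P$.
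\end{lemma}

\begin{proof}
Since $\nu(H)\leq\rho<\nu(P)$, the set $H$ is nowhere dense. If $U\subset P$ is non-empty and open, then so is $U\setminus\overline H$, and hence $\nu(U\setminus\overline H)=\nu(P)>\rho$. Thus $U\setminus\overline H$ contains a compact set of cardinality greater than $\rho$. This set is scattered by Lemma \ref{left}, and Lemma \ref{converge}(1) provides the required point in it.
\end{proof}

\section{On density and tightness in Hausdorff spaces}

We would like to place a given $\kappa$-compact set in the closure of a subspace whose points are relative $G_\kappa$'s. We will be able to do so when it is contained in a set of the following kind.

\begin{definition}\label{supported}
A subset $Z$ of a space $P$ is \emph{supported} in $P$ if there are a well-ordering $\prec$ of $Z$ and sets $L_z\subset P\setminus Z$, for $z\in Z$, such that
\begin{enumerate}
\item $L_z$ converges to $z$,
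\item $|L_z|$ is an uncountable regular cardinal greater than $|\{y\in Z:y\prec z\}|$.
\end{enumerate}
\end{definition}

The sets $L_z$ need not be pairwise disjoint. Note that the bound $\kappa$ in the next lemma does not depend on the cardinality of $Z$ or of the sets $L_z$.

\begin{lemma}\label{pseudo}
Let $Z$ be supported in a countably tight space $P$, and let $S\subset Z$ be $\kappa$-compact, where $\kappa$ is infinite. Then there is a set $E\subset P$ such that $S\subset\overline E$ and every point of $E$ is a $G_\kappa$ in $E$.
\end{lemma}

\begin{proof}
Fix $\prec$ and the sets $L_z$ as in Definition \ref{supported}, and write $S=\bigcup_{i<\kappa}K_i$ with each $K_i$ compact. For $e\in P\setminus S$ and $i<\kappa$, the Hausdorff axiom gives an open neighborhood $W_{e,i}$ of $e$ whose closure misses $K_i$. Then $W_e=\bigcap_{i<\kappa}W_{e,i}$ is a $G_\kappa$ containing $e$, and its closure misses $S$. Since $L_z$ converges to $z$, we have
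\begin{equation}\label{small}
|L_z\cap W_e|<|L_z|\qquad\text{for all } z\in S \text{ and } e\in P\setminus S.
\end{equation}

By recursion along $\prec$ we choose countable sets $E_z\subset L_z$, for $z\in S$, so that
\begin{enumerate}
\item[(a)] $z\in\overline{E_z}$,
\item[(b)] $E_z\cap W_e=\emptyset$ whenever $y\in S$, $y\prec z$ and $e\in E_y$.
\end{enumerate}
The sets $W_e$ in (b) are defined because $E_y\subset L_y\subset P\setminus S$. At stage $z$, the set $H=\bigcup\{E_y:y\in S,\ y\prec z\}$ has cardinality less than $|L_z|$. By \eqref{small} and the regularity of $|L_z|$, the set $L_z\setminus\bigcup_{e\in H}W_e$ has cardinality $|L_z|$, and so it has $z$ in its closure. By countable tightness it has a countable subset $E_z$ satisfying (a). This completes the recursion.

Let $F=\bigcup_{z\in S}E_z$, and let $E$ be the set of those points of $F$ that are $G_\kappa$'s in $F$. By (a) we have $S\subset\overline F$, so it remains to show that $E$ is dense in $F$. Suppose that an open set $U$ meets $F$. Let $z\in S$ be $\prec$-least with $U\cap E_z\neq\emptyset$, and pick $e\in U\cap E_z$. The set $U$ misses $E_y$ for $y\prec z$, and by (b) the set $W_e$ misses $E_y$ for $y\succ z$. Hence
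\[
e\in F\cap U\cap W_e\subset E_z.
\]
Removing the countably many points of $E_z\setminus\{e\}$ from $U\cap W_e$ leaves a $G_\kappa$ that meets $F$ exactly in $\{e\}$. Thus $e\in U\cap E$.
\end{proof}

The next lemma produces supported sets. While the points of $Z$ are being chosen, we gradually set aside points from the sets that converge to them. The size of these convergent sets grows with the stage of the construction, which allows $\nu(P)$ to be singular.

\begin{lemma}\label{support}
Let $P$ be left-separated, countably tight and $k$-uniform, with $\nu(P)>\aleph_0$. If $T\subset P$ and $|T|\leq\nu(P)$, then there is a set $Z$ supported in $P$ such that $T\subset\overline Z$.
\end{lemma}

\begin{proof}
We may assume that $T\neq\emptyset$. Let $\mu=\nu(P)$ and write $T=\{x_\alpha:\alpha<\mu\}$, allowing repetitions. For $\alpha<\mu$ put $\rho_\alpha=|\alpha|+\aleph_0$, so that $\alpha<\rho_\alpha^+\leq\mu$.

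By recursion on $\alpha<\mu$ we define a countable set $C_\alpha\subset P$, a set $M_z\subset P$ of cardinality $\rho_\alpha^+$ converging to $z$ for each $z\in C_\alpha$, and a set $R_\alpha\subset P$ of cardinality at most $\rho_\alpha$. At stage $\alpha$ the set
\[
H_\alpha=\bigcup_{\beta<\alpha}(C_\beta\cup R_\beta)
\]
has cardinality at most $\rho_\alpha$. By Lemma \ref{limits} and countable tightness, there is a countable $C_\alpha\subset P\setminus H_\alpha$ with $x_\alpha\in\overline{C_\alpha}$ such that, for each $z\in C_\alpha$, some $M_z\subset P$ of cardinality $\rho_\alpha^+$ converges to $z$. Fix these sets $M_z$. Next, for every $\beta\leq\alpha$ with $\rho_\beta=\rho_\alpha$ and every $z\in C_\beta$, choose
\[
r(z,\alpha)\in M_z\setminus(H_\alpha\cup C_\alpha).
\]
This is possible because $|M_z|=\rho_\alpha^+$. Let $R_\alpha$ consist of these at most $\rho_\alpha$ points. This completes stage $\alpha$. By construction, all of the sets $C_\alpha$ and $R_\alpha$, for $\alpha<\mu$, are pairwise disjoint.

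Put $Z=\bigcup_{\alpha<\mu}C_\alpha$, so that $T\subset\overline Z$. Well-order $Z$ so that the points of $C_\beta$ precede those of $C_\alpha$ whenever $\beta<\alpha$. A point $z\in C_\beta$ then has at most $\rho_\beta$ predecessors. For such a $z$, the point $r(z,\alpha)$ is defined whenever $\beta\leq\alpha<\rho_\beta^+$, and we set
\[
L_z=\{r(z,\alpha):\beta\leq\alpha<\rho_\beta^+\}.
\]
The disjointness just noted shows that $L_z\cap Z=\emptyset$ and $|L_z|=\rho_\beta^+$. As $L_z$ is a subset of $M_z$ of the same cardinality, it converges to $z$. Hence $Z$ is supported in $P$.
\end{proof}

We are ready for the main theorem. It applies to countably compact sets as well as to compact ones.

\begin{theorem}\label{main}
Let $A$ and $B$ be subsets of a Hausdorff space $X$ with $B\subset\overline A$, and suppose that
\[
\lambda=\min\{|D|:D\subset A \text{ and } B\subset\overline D\}
\]
is uncountable. Then there is a set $Y\subset A$ of cardinality $\lambda$ such that $B\subset\overline Y$, but $B\not\subset\overline S$ whenever $S$ is a union of fewer than $\lambda$ countably compact subsets of $Y$.
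\end{theorem}

\begin{proof}
Call a set $Y\subset A$ \emph{large} if its closure in $X$ contains $B$. Every large set has cardinality at least $\lambda$. After replacing $A$ by a dense left-separated subspace of a large set of cardinality $\lambda$, we may assume that $A$ is left-separated and that every large set has cardinality exactly $\lambda$. Suppose that the theorem fails. Then every large set has a large subset that is a union of fewer than $\lambda$ countably compact subspaces of $X$.

Give $A$ the finer topology of Proposition \ref{refine}. For the rest of the proof all topological notions refer to this topology, while the family of large sets remains unchanged. Thus $A$ is Hausdorff, left-separated and countably tight, and the following hold.
\begin{enumerate}
\item[(i)] Every large set has a large subset that is $\kappa$-compact for some infinite $\kappa<\lambda$.
\item[(ii)] If $S$ is large, $Y\subset A$ and $S\subset\overline Y$, then $Y$ is large.
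\end{enumerate}
Here (ii) holds because the closure of $Y$ in the new topology is contained in its closure in $X$. We will apply (i) three times to obtain a large set of cardinality less than $\lambda$.

By Proposition \ref{uniform}, $A$ has a dense subspace $Y_1$ that is the topological sum of $k$-uniform spaces $P_j$, $j\in J$. Each $P_j$ is left-separated and countably tight. A compact subset of $Y_1$ meets only finitely many of the $P_j$, and meets each of them in a compact set. The set $Y_1$ is large by (ii), so (i) gives an infinite $\kappa_1<\lambda$ and a large $\kappa_1$-compact $S_1\subset Y_1$. Let
\[
J_0=\{j\in J:\nu(P_j)\leq\kappa_1\}\qquad\text{and}\qquad J_1=J\setminus J_0.
\]
For $j\in J_1$ the cardinal $\nu(P_j)$ is uncountable and, since $S_1\cap P_j$ is $\kappa_1$-compact,
\[
|S_1\cap P_j|\leq\kappa_1\cdot\nu(P_j)=\nu(P_j).
\]
By Lemma \ref{support} there is a set $Z_j$ supported in $P_j$ with $S_1\cap P_j\subset\overline{Z_j}$. Put
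\[
Y_2=\bigcup_{j\in J_0}P_j\ \cup\ \bigcup_{j\in J_1}Z_j.
\]
Then $S_1\subset\overline{Y_2}$, so $Y_2$ is large.

A second application of (i) gives a large $\kappa_2$-compact $S_2\subset Y_2$, where we may take $\kappa_1\leq\kappa_2<\lambda$. For $j\in J_1$, the set $S_2\cap P_j$ is a $\kappa_2$-compact subset of $Z_j$. By Lemma \ref{pseudo} there is a set $E_j\subset P_j$ such that $S_2\cap P_j\subset\overline{E_j}$ and every point of $E_j$ is a $G_{\kappa_2}$ in $E_j$. Put
\[
Y_3=\bigcup_{j\in J_0}P_j\ \cup\ \bigcup_{j\in J_1}E_j.
\]
Then $S_2\subset\overline{Y_3}$, so $Y_3$ is large.

We claim that every compact $K\subset Y_3$ has cardinality at most $\kappa_2$. If $j\in J_0$, then $|K\cap P_j|\leq\nu(P_j)\leq\kappa_1$. If $j\in J_1$, then $K\cap P_j$ is a compact subset of $E_j$. It is scattered by Lemma \ref{left}, so $|K\cap P_j|\leq\kappa_2$ by Lemma \ref{converge}(2). Since $K$ meets only finitely many of the $P_j$, the claim follows.

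A third application of (i) gives an infinite $\kappa_3<\lambda$ and a large $\kappa_3$-compact $S_3\subset Y_3$. By the claim, $|S_3|\leq\kappa_2\cdot\kappa_3<\lambda$. This contradicts the definition of $\lambda$.
\end{proof}

Taking $B$ to be the whole space answers Question \ref{qdelta}.

\begin{corollary}\label{density}
Every Hausdorff space $X$ has a dense subspace $Y$ with $d_k(Y)=d(X)$. Consequently $\delta_k(X)=\delta(X)$. In particular, $X$ is densely $k$-separable if and only if every dense subspace of $X$ is separable.
\end{corollary}

\begin{proof}
If $X$ is separable, take $Y=X$. Otherwise apply Theorem \ref{main} with $A=B=X$ and $\lambda=d(X)$. The resulting set $Y$ is dense and satisfies $\lambda\leq d_k(Y)\leq|Y|=\lambda$.

If $D$ is any dense subspace of $X$, then by what we have just proved there is a set $Y$, dense in $D$ and hence in $X$, with $d_k(Y)=d(D)$. Thus $d(D)\leq\delta_k(X)$. This shows that $\delta(X)\leq\delta_k(X)$, and the reverse inequality is trivial.
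\end{proof}

\begin{corollary}\label{compact}
Every compact Hausdorff space $X$ has a dense subspace $Y$ with $d_k(Y)=\pi(X)$. Thus $\delta_k(X)=\pi(X)$, and the supremum defining $\delta_k(X)$ is attained.
\end{corollary}

\begin{proof}
Apply Corollary \ref{density} to the dense subspace provided by Proposition \ref{JS}, and note that $\delta_k(X)\leq\delta(X)\leq\pi(X)$.
\end{proof}

Taking $B$ to be a single point answers Question \ref{qtight}.

\begin{corollary}\label{tightness}
For every Hausdorff space $X$, $t_k^*(X)=t(X)$. In particular, a Hausdorff space has $\sigma$-compact tightness if and only if it is countably tight.
\end{corollary}

\begin{proof}
Let $\kappa=t_k^*(X)$ and suppose that $\kappa<t(X)$. There are $A\subset X$ and $x\in\overline A$ such that the least cardinality $\lambda$ of a subset of $A$ with $x$ in its closure is greater than $\kappa$. Theorem \ref{main}, with $B=\{x\}$, gives a set $Y\subset A$ such that $x\in\overline Y$ but $x$ is not in the closure of any $\kappa$-compact subset of $Y$. This contradicts $t_k^*(X)=\kappa$.
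\end{proof}

\end{document}
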